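\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\id}{id}

\title{Tight Space Bounds for Streaming Euclidean Max-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

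\begin{document}
\maketitle

\begin{abstract}
Let $X\subset[\Delta]^d$ be a set of points, and let the value of a bipartition of $X$ be the total Euclidean distance between its two sides. For every $d\ge C\log(1/\eps)$, we determine up to polylogarithmic factors the space needed to $(1+\eps)$-approximate the best bipartition in one pass:
\begin{itemize}
\item A dynamic streaming algorithm with $\tO(\min\{\sqrt d,1/\eps\}/\eps^2)$ bits estimates the optimal value and gives oracle access to a $(1+\eps)$-approximate cut. Here $\tO$ hides factors polynomial in $\log(|X|d\Delta/\eps)$.
\item Either task alone requires $\min\{\sqrt d,1/\eps\}/(\eps^2\log^{O(1)}(1/\eps))$ bits, even without deletions.
\end{itemize}
In high dimensions the answer is therefore $\widetilde\Theta(1/\eps^3)$. The previous algorithm with oracle access, due to Menand and Waingarten, uses $\poly(d\log\Delta/\eps)$ space. Our bound is also polynomially below the cost of storing the optimal-size samples of Bender and Krauthgamer. The algorithm keeps many points at low precision and few at high precision.
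\end{abstract}

\section{Introduction}

We study the memory needed for Euclidean max-cut in geometric streams~\cite{I04}. A set $X\subset[\Delta]^d$ is revealed through insertions and deletions, and we wish to split it in two so that the sum of distances between the sides is nearly maximal. There are two versions of the task. The algorithm may be asked for the optimal \emph{value}. It may instead be asked for an \emph{oracle}, which receives any $x\in X$ after the stream has ended and reports the side of $x$ in a near-optimal cut.

Frahling and Sohler~\cite{FS05} solved both versions with space exponential in $d$. Chen, Jiang, and Krauthgamer~\cite{CJK23} estimated the value in $\poly(d\log\Delta/\eps)$ space, and Menand and Waingarten~\cite{MW25} obtained an oracle within the same bound. These last two algorithms store a weighted random sample of $X$. For the value, the sample size was recently settled: Bender and Krauthgamer~\cite{BK26} show that $O(1/\eps^2)$ points suffice in any metric, and this exponent is optimal for dense graphs (see also~\cite{BW26}). Such a sample has $d/\eps^2$ coordinates, or about $1/\eps^4$ after Johnson--Lindenstrauss dimension reduction, and~\cite{BK26} does not give an oracle. In the other direction, we know of no lower bound beyond the $\Omega(1/\eps^2)$ bits needed to estimate a single distance.
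\begin{quote}
How many bits does Euclidean max-cut require, as a function of $d$ and $\eps$? Is an oracle more expensive than the value?
\end{quote}

\subsection{Our Contribution}

We answer both questions up to polylogarithmic factors. Throughout, $N$ is a known upper bound on $n=|X|$, and $\tO$ hides factors polynomial in $\log(Nd\Delta/\eps)$. The formal version of our first result is Theorem~\ref{thm:upper}.

\begin{theorem}[Dynamic Streaming (Informal)]\label{thm:upper-intro}
For distances in $\ell_p$ with $p\in[1,2]$, a dynamic streaming algorithm with $\tO(\min\{\sqrt d,1/\eps\}/\eps^2)$ bits gives both a $(1\pm\eps)$-estimate of the max-cut value and an oracle for a $(1+\eps)$-approximate cut.
\end{theorem}

The bound includes all random bits. It is at most $\tO(1/\eps^3)$, which may be far less than the size of one input point. Even with the trivial choice $N=\Delta^d$, it is $\eps^{-2}\poly(d\log(\Delta/\eps))$. Our second result, formally Theorem~\ref{thm:lower}, shows that both terms of the minimum are needed. In particular, $\tO(1/\eps^2)$ bits do not suffice.

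\begin{theorem}[Insertion-Only Lower Bound (Informal)]\label{thm:lower-intro}
Let $d\ge C\log(1/\eps)$. An insertion-only algorithm which gives either the value or an oracle for Euclidean max-cut needs $\min\{\sqrt d,1/\eps\}/(\eps^2\log^{O(1)}(1/\eps))$ bits, even when $n,\Delta\le\poly(1/\eps)$.
\end{theorem}

We do not determine the complexity when $d=o(\log(1/\eps))$. The dynamic algorithms of~\cite{CJK23,MW25} also handle $p>2$, where our method does not apply. Like theirs, our algorithm ends with an exhaustive search; ours is over $2^{\tO(1/\eps)}$ candidates.

\subsection{Technical Overview}

\paragraph{Cuts from Threshold Functions.} Euclidean distances are squared distances in a Hilbert space~\cite{S38}. After a stereographic projection of that space, each point $x$ becomes a vector $u(x)$ of length $a(x)\le1$ with a weight $\mu(x)$. Up to an affine rescaling, the max-cut value is then
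\[
\max_\theta\min_\beta\ \ 2\sum_{x}\mu(x)\,\bigl|\ip{\theta}{u(x)}-\beta a(x)\bigr|-\|\theta\|^2+\beta^2 .
\]
The cut is given by the sign of the \emph{score} $\ip\theta{u(x)}-\beta a(x)$. Moving the optimal $\theta$ by $\sqrt\eps$ costs only $\eps$, so we may take $\theta$ to be a signed average of $\tO(1/\eps)$ sampled points. Scores can then be computed from distances to these points and to one center. This rule replaces the greedy process of~\cite{MS08,MW25}. It remains to estimate the sum above for all candidates $\theta$, and there are two obstacles.
\begin{itemize}
\item \textbf{Challenge \#1: Precision.} Plain sampling needs $1/\eps^2$ points, each stored with about $\min\{d,1/\eps^2\}$ bits so that its score is accurate to within $\eps$.
\item \textbf{Challenge \#2: Uniformity.} A union bound over the candidates costs a further factor of $1/\eps$.
\end{itemize}

\paragraph{Multi-Precision Samples.} A sketch of $\tO(4^i)$ bits determines a score to within $2^{-i}$. We write the absolute score as a telescoping sum over $i$ and use a separate sample for each term, as in multilevel Monte Carlo~\cite{H01,G08}. The $i$-th term is $O(2^{-i})$, so $4^{-i}/\eps^2$ points would suffice for one candidate. We show that $\tO(2^{-i}/\eps^2)$ points suffice for all of them. Level $i$ thus costs $\tO(2^i/\eps^2)$ bits. We stop at $2^i=1/\eps$, where the precision is sufficient, or at $2^i=\sqrt d$, where whole points can be stored.

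\paragraph{The Lower Bound.} Alice inserts $k\approx\min\{\sqrt d,1/\eps\}$ groups of points. Each group hides about $1/\eps^2$ bits in the biases of majority functions of its coordinates. This encoding adapts the Fourier-analytic idea that Li, Wang, and Woodruff~\cite{LWW21} used for subspace sketches. Bob inserts two heavy antipodal clusters, which force Alice's points to be cut by a majority function of his choice. He also inserts a light antipodal pair next to each group, and the best orientation of that pair reveals one hidden bit. An oracle gives him these orientations directly. If only the value is available, he moves the pairs slightly so that they enforce random parity checks. The value then solves a variant of Boolean hidden hypermatching~\cite{GKKRW07,VY11}.

\subsection{Related Work}

Weighting points by their total distance to the others goes back, for metric max-cut, to~\cite{FK01}. Our sampler builds on the idea from~\cite{CJK23} of hashing into two parts to separate far points from a heavy cluster. Negative type was used to obtain convexity for diversity maximization in~\cite{CEZ16}. Symmetrization and contraction also underlie the sampling bounds of~\cite{BK26,BW26}, and storing items at unequal precisions is the theme of~\cite{AKO11}. Other recent streaming results concern max-cut in general metrics~\cite{JPW25} and in dense graphs~\cite{LNSW26}, and lower bounds for Euclidean diameter~\cite{PSW26}.

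\section{Assignment from Multi-Precision Samples}\label{sec:structure}

Let $(X,\dist)$ be a metric on $n\ge2$ points and let $T=\sum_{x,y\in X}\dist(x,y)$. A \emph{fractional cut} is a function $s\colon X\to[-1,1]$, with value
\[
\cut(s)=\frac14\sum_{x,y\in X}\dist(x,y)\bigl(1-s(x)s(y)\bigr).
\]
This is affine in each $s(x)$, so its maximum $\OPT$ is attained by a true cut $s^*\colon X\to\{\pm1\}$. Taking $s=0$ shows $\OPT\ge T/4$. We assume that the metric has \emph{negative type}: $\dist(x,y)=\|\phi(x)-\phi(y)\|^2$ for some Euclidean vectors $\phi(x)$. This holds for subsets of $\ell_p$ with $p\in[1,2]$~\cite{S38}.

Fix an accuracy $\eta\le1/2$ with $1/\eta$ a power of two, and a number $\Lambda\ge1$ with $\log(n/\eta)=O(\Lambda)$. In Sections~\ref{sec:structure}--\ref{sec:proof}, ``with high probability'' means with probability $1-2^{-A\Lambda}$ for any desired constant $A$. The letter $C$ denotes sufficiently large constants, which may depend on $A$ and $p$.

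\begin{definition}[Distance Estimates]\label{def:estimates}
Let $1\le I\le\log_2(1/\eta)$. Functions $D_1,\dots,D_I\colon X\times X\to\R$ are \emph{distance estimates} if, on every pair, $D_i$ is within a factor $1\pm2^{-i}/5$ of $\dist$, and $D_I$ is within a factor $1\pm\eta/5$ of $\dist$.
\end{definition}

\begin{definition}[Center and Weights]\label{def:center}
A \emph{center} is a pair $(c,R)$ with $c\in X$ and $R\ge\frac1n\sum_x\dist(x,c)$. Given a center, let
\begin{align*}
W(x)&=2\bigl(R+D_1(x,c)\bigr), & \mu(x)&=\frac{W(x)}{6nR},\\
a(x)&=\frac{R+\dist(x,c)}{W(x)}, & \kappa(x,y)&=a(x)a(y)-\frac{2R\dist(x,y)}{W(x)W(y)}.
\end{align*}
For $i\in[I]$, define $a_i$ and $\kappa_i$ by the same formulas with $D_i$ in place of $\dist$. Let $a_0=0$ and $\kappa_0=0$.
\end{definition}

Note that $0\le a,a_i\le1$ and $\sum_x\mu(x)\le1$.

\begin{definition}[Samples]
An \emph{$m$-sample} $Y$ contains each $x\in X$ independently with probability $\pi(x)=\min\{1,m\mu(x)\}$. For a scalar- or vector-valued $f$, we write
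\[
\mu[f]=\sum_{x\in X}\mu(x)f(x),\qquad Y[f]=\sum_{x\in Y}\frac{\mu(x)}{\pi(x)}f(x).
\]
\end{definition}

\subsection{The \textsc{Preprocess} Sub-routine}

We use independent samples $S,S',Y_1,\dots,Y_I$. Here $S$ and $S'$ are $M$-samples and $Y_i$ is an $m_i$-sample, where
\[
M=C\Lambda/\eta,\qquad m_i=C\Lambda^3\,2^{-i}/\eta^2 .
\]
For $y\in S$ let $w_y=\mu(y)/\pi(y)$. A \emph{seed} is a vector $\sigma\in\{\pm1\}^S$, and a \emph{threshold} is a multiple $\beta$ of $\eta^2$ in $[-1,1]$. They define the level-$i$ score
\[
h^i_{\sigma,\beta}(x)=\sum_{y\in S}\sigma_yw_y\,\kappa_i(x,y)-\beta a_i(x),\qquad 0\le i\le I .
\]
We write $\abs(t)=|t|$ and $\lin(t)=t$.

\begin{framed}
\noindent\textbf{Sub-routine} \textsc{Preprocess}.
\begin{enumerate}
\item For $g\in\{\abs,\lin\}$, compute $V_g=\max_\sigma\min_\beta\widehat H_g(\sigma,\beta)$, where
\[
\widehat H_g(\sigma,\beta)=2\sum_{i=1}^IY_i\bigl[g(h^i_{\sigma,\beta})-g(h^{i-1}_{\sigma,\beta})\bigr]-\sum_{y,y'\in S}\sigma_y\sigma_{y'}w_yw_{y'}\kappa_I(y,y')+\beta^2 .
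\]
Let $\sigma^*$ attain $V_{\abs}$.
\item Let $s_\beta(x)$ be the point of $[-1,1]$ closest to $h^I_{\sigma^*,\beta}(x)/\eta$. Choose the threshold $\beta^*$ which minimizes $|\beta-S'[s_\beta a_I]|$.
\item Output $V=\frac92n^2R\,(V_{\abs}-V_{\lin})$, and the pair $(\sigma^*,\beta^*)$ representing the fractional cut $s=s_{\beta^*}$.
\end{enumerate}
\end{framed}

\subsection{Main Structural Theorem}

\begin{theorem}\label{thm:structural}
Fix a metric of negative type, distance estimates, and a center $(c,R)$. With high probability over the samples,
\[
|V-\OPT|=O(\eta n^2R)\qquad\text{and}\qquad\cut(s)\ge\OPT-O(\eta n^2R).
\]
\end{theorem}

The proof is in Section~\ref{sec:proof}. We first derive the streaming algorithm. It saves space because a point of $Y_i$ enters \textsc{Preprocess} only through the estimates $D_1,\dots,D_i$ of its distances to $S\cup\{c\}$.

\section{Dynamic Streaming Algorithm}\label{sec:dynamic}

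As in~\cite{CJK23,MW25}, the points left at the end of the stream form a set $X$, without duplicates. The point currently being updated or queried is read-only input and is not charged to the memory.

\begin{theorem}\label{thm:upper}
Fix $p\in[1,2]$. For all $d,\Delta,N\in\mathbb N$ and $\eps\in(0,1/2)$, there is a dynamic streaming algorithm for sets $X\subset[\Delta]^d$ of at most $N$ points, under the $\ell_p$ distance, with these guarantees:
\begin{itemize}
\item \emph{\textbf{Maintenance}}: It keeps a linear sketch and uses $\tO(\min\{\sqrt d,1/\eps\}/\eps^2)$ bits, counting its randomness and all working memory.
\item \emph{\textbf{Value}}: It outputs $V$ such that $|V-\OPT|\le\eps\,\OPT$ with probability at least $1-\eps$.
\item \emph{\textbf{Query}}: After the stream, $\textsc{Assign}(x)$ outputs $z(x)\in\{\pm1\}$, and $\E[\cut(z)]\ge(1-\eps)\OPT$.
\end{itemize}
\end{theorem}

Since $\cut(z)\le\OPT$, Markov's inequality gives $\cut(z)\ge(1-100\eps)\OPT$ with probability $0.99$.

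Let $\Lambda=\lceil\log_2(Nd\Delta/\eps)\rceil$, and assume $n\ge2$. Let $\id(x)$ be the binary encoding of $x$ modulo a random prime of $C\Lambda$ bits. With high probability $\id$ is injective on $X$, and we condition on this. A \emph{stable vector} is a vector $g\in\R^d$ of independent standard symmetric $p$-stable entries (Fact~\ref{fact:stable}). We first treat randomness as free and arithmetic as exact, and remove both assumptions at the end.

\subsection{Sampling Around an Unknown Center}

A \emph{scale} is a power of two $r\in[1,d\Delta]$. A \emph{separator} of scale $r$ is the random function
\[
\chi(x)=\lfloor(\ip gx+\omega)/r\rfloor\bmod2,
\]
where $g$ is a stable vector and $\omega$ is uniform in $[0,r)$. There is a constant $\gamma_0>0$ such that, for $x,y\in[\Delta]^d$,
\begin{equation}\label{eq:separator}
\begin{aligned}
\Pr[\chi(x)\ne\chi(y)]&\le O(\Lambda)\min\{1,\dist(x,y)/r\},\\
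\Pr[\chi(x)\ne\chi(y)]&\ge\gamma_0\qquad\text{if }r\le\dist(x,y)<2r.
\end{aligned}
\end{equation}
Indeed, let $Z=|\ip g{x-y}|/r$, which is distributed as $|g_1|\dist(x,y)/r$. Given $g$, the separation probability is at most $\min\{1,Z\}$, with equality if $Z\le1$. The first bound follows by integrating the tail $\Pr[|g_1|>t]=O(1/t)$, since distinct points are at distance at least $1$. The second holds with $\gamma_0=\frac14\Pr[\frac14\le|g_1|\le\frac12]$.

\begin{lemma}[Sampler]\label{lem:sampler}
Let $m\ge\Lambda$. Suppose each point $x$ has a $b$-bit record computable from $x$, and an independent uniform label $U(x)\in[0,1]$. There is a linear sketch of $\tO(mb)$ bits which lists the records and labels of some points of $X$. For any fixed center $(c,R)$, with high probability the list contains every $x\in X$ with
\[
U(x)\le\tau(x):=\frac{m\,(R+\dist(x,c))}{nR}.
\]
\end{lemma}

\begin{proof}
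For every rate $\rho\in\{1,\frac12,\dots,2^{-\lceil\log_2N\rceil}\}$ and every scale $r$, keep $C\Lambda$ tables. Each table has its own separator $\chi$ of scale $r$ and its own pairwise independent hash function $\psi$ with range of size $Cm\Lambda$. A point with $U(x)\le\rho$ goes to bucket $(\chi(x),\psi(\id(x)))$. A bucket stores its number of points modulo $N+1$, and the bitwise XOR of their records and labels. We list the contents of all buckets with count $1$. Every listed item comes from a point of $X$.

Fix $x$ and a label $U(x)\le\tau(x)$. Let $\rho$ be the smallest rate which is at least $\min\{1,\tau(x)\}$, so that $U(x)\le\rho\le2\tau(x)$.

Suppose first that $\dist(x,c)<R$. Then $\rho\le4m/n$, so with high probability $O(m)$ points have label at most $\rho$. Given such labels, $x$ is alone in its bucket with probability at least $1/2$ in each table of rate $\rho$.

Otherwise, choose the scale with $r\le\dist(x,c)<2r$. Then $\rho\le8mr/(nR)$, so
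\[
\sum_{y\ne x:\ U(y)\le\rho}\min\{1,\dist(y,c)/r\}
\]
has mean at most $8m$, and is $O(m)$ with high probability by a Chernoff bound. Fix such labels, and a table of rate $\rho$ and scale $r$. By~\eqref{eq:separator}, $\chi(x)\ne\chi(c)$ with probability at least $\gamma_0$. The expected number of other points $y$ in the table with $\chi(y)\ne\chi(c)$ and the same $\psi$-value as $x$ is $O(m\Lambda)/(Cm\Lambda)\le\gamma_0/2$. Hence $x$ is alone with probability at least $\gamma_0/2$.

In both cases the tables are independent given the labels, so one of them isolates $x$ with high probability. Take a union bound over $x$.
\end{proof}

\subsection{Computing the Center}

\begin{lemma}[Center]\label{lem:center}
With $b$-bit records, a linear sketch of $\tO(b)$ bits returns $n$, a number $R$, and the record of a point $c$. With high probability, $(c,R)$ is a center and $n^2R=O(\Lambda^2)\,T$.
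\end{lemma}

\begin{proof}
For each scale $r$, draw $K=C\Lambda$ separators and count the points on both sides of each. Append the $O(\Lambda^2)$ separator values of a point to its record. From the record of any $c\in X$ we can then find $N_{r,t}(c)$, the number of points which the $t$-th separator of scale $r$ separates from $c$.

Let $F(c)=\sum_x\dist(x,c)$, and let $n_r(c)$ count the points with $r\le\dist(x,c)<2r$. In expectation, at least a $\gamma_0$ fraction of these points are separated from $c$. So $N_{r,t}(c)\ge\gamma_0n_r(c)/2$ with probability at least $\gamma_0/2$. By~\eqref{eq:separator} and Markov's inequality, $N_{r,t}(c)>C\Lambda F(c)/r$ with probability at most $\gamma_0/8$. Let $N_r(c)$ be the $\lceil\gamma_0K/4\rceil$-th largest of the $K$ counts. By Chernoff and union bounds, with high probability it lies between these two quantities for all $r$ and all $c\in X$. Then
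\[
F(c)\le nR(c)\le O(\Lambda^2)F(c),\qquad\text{where }R(c)=\frac4{\gamma_0n}\sum_rrN_r(c).
\]
Run Lemma~\ref{lem:sampler} with $m=C\Lambda$, and return the listed point $c$ with the smallest $R(c)$. With high probability the list contains all points of label at most $m/n$. At least half of the points have $F\le2T/n$, so with high probability one of them is listed.
\end{proof}

\subsection{Main Algorithm and Proof of Theorem~\ref{thm:upper}}

\paragraph{Maintenance and Updates.} Let $\eta$ be the largest power of two below $\eps/(C\Lambda^2)$. Let $I$ be the smallest positive integer with $2^I\ge\min\{\sqrt d,1/\eta\}$. Draw independent stable vectors $g^1,g^2,\dots$. The \emph{level-$i$ record} of $x$ consists of $\id(x)$ and the first $C4^i\Lambda$ inner products $\ip{g^t}x$. Let $D_i(x,y)$ be the median estimate of Fact~\ref{fact:stable} computed from two level-$i$ records. There is one exception: if $2^I<1/\eta$, the level-$I$ record also contains $x$, and $D_I=\dist$. In that case $d\le4^I$. So a level-$i$ record always has $\tO(4^i)$ bits, and it contains the records of lower levels.

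We keep the sketch of Lemma~\ref{lem:center} with level-$I$ records. We also keep independent samplers: two with parameter $M$ and level-$I$ records, and for each $i\in[I]$ one with parameter $m_i$ and level-$i$ records.

\paragraph{Space Complexity.} Since $2^I\le1/\eta$, the total number of bits is
\[
\tO\Bigl(M4^I+\sum_{i=1}^Im_i4^i\Bigr)=\tO\bigl(4^I/\eta+2^I/\eta^2\bigr)=\tO\bigl(\min\{\sqrt d,1/\eps\}/\eps^2\bigr).
\]

\paragraph{Query and Output Guarantees.} With high probability the $D_i$ satisfy Definition~\ref{def:estimates} and Lemma~\ref{lem:center} succeeds. Fix these outcomes, which are independent of the samplers. For a sampler with parameter $m$, the set $\{x:U(x)\le m\mu(x)\}$ is an $m$-sample. Since $m\mu(x)\le\tau(x)$, with high probability all its points are listed, and we recognize them by computing $\mu(x)$ from their records. This gives $S,S',Y_1,\dots,Y_I$.

We run \textsc{Preprocess}, enumerating seeds and thresholds one at a time in reused memory. By Theorem~\ref{thm:structural}, both errors are $O(\eta\Lambda^2T)\le\eps\,\OPT/4$ with high probability. On a query $x$, we compute its level-$I$ record and from it $s(x)$. We output $z(x)=1$ if $\xi(\id(x))\le s(x)$ and $z(x)=-1$ otherwise, where $\xi$ is a fresh pairwise independent hash function with uniform values in $[-1,1]$. For $x\neq y$ we have $\E_\xi[z(x)z(y)]=s(x)s(y)$, so $\E_\xi[\cut(z)]=\cut(s)$. The failure events have total probability at most $\eps/4$, which gives both guarantees.

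\paragraph{Randomness and Precision.} We follow the method of~\cite{I06}. All numbers are kept to $O(\Lambda)$ bits. With high probability this perturbs each inner product, label and score by at most $2^{-C\Lambda}$, which is negligible because nonzero distances and scales are at least $1$.

Each stable vector is generated from its own independent seed of $O(\Lambda^2)$ bits by Fact~\ref{fact:nisan}. For fixed $x,y$, the pair $(\ip gx,\ip gy)$ is computed in one pass over $g$ with $O(\Lambda)$ bits, so its law changes by at most $2^{-C\Lambda}$. Our proofs used only these laws and the independence of different vectors. There are $\tO(4^I)$ stable vectors and $\tO(1)$ hash functions, so their seeds fit in the space bound.

Finally, fix all randomness except the labels. The final contents of the tables can be computed by reading the labels once, in order of $\id$, with a state of the size of the tables. These contents determine $V$ and $s$. So we may generate the labels by Fact~\ref{fact:nisan} as well, at the cost of a factor $O(\Lambda)$ in space. \qed

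\begin{remark}[MPC]
Suppose $X$ is distributed over machines, each with memory at least $n^\alpha$ times the size of the sketch, for a constant $\alpha>0$. The machines can share the seeds, add their sketches along a tree of fan-in $n^\alpha$, and broadcast the result. Every point is then assigned after $O(1/\alpha)$ rounds, with only a constant-factor increase in each machine's memory. This removes the term $n\poly(\log n/\eps)$ from the total space of the MPC algorithm in~\cite{MW25}.
\end{remark}

\section{Proof of Theorem~\ref{thm:structural}}\label{sec:proof}

Translate $\phi$ so that $\phi(c)=0$, and let $r_x=\dist(x,c)=\|\phi(x)\|^2$. Define
\[
u(x)=\frac{\bigl(2\sqrt R\,\phi(x),\ R-r_x\bigr)}{W(x)} .
\]
Since $2\ip{\phi(x)}{\phi(y)}=r_x+r_y-\dist(x,y)$, we have
\[
W(x)W(y)\ip{u(x)}{u(y)}=(R+r_x)(R+r_y)-2R\dist(x,y).
\]
Thus $\ip{u(x)}{u(y)}=\kappa(x,y)$ and $\|u(x)\|=a(x)\le1$. By Definition~\ref{def:center},
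\[
\dist(x,y)=18n^2R\,\mu(x)\mu(y)\bigl(a(x)a(y)-\kappa(x,y)\bigr).
\]
Writing $\one$ for the constant function $1$, every fractional cut $s$ therefore satisfies
\begin{equation}\label{eq:cut-q}
\cut(s)=\tfrac92n^2R\,\bigl(q(s)-q(\one)\bigr),\qquad\text{where }q(s)=\|\mu[su]\|^2-\mu[sa]^2 .
\end{equation}

The two terms defining $\kappa$ are at most $1$ and $2$, respectively. A relative error $\delta\le1$ in the distances thus changes $a$ by at most $\delta$, and $\kappa$ by at most $3\delta+2\delta$. Hence, pointwise,
\begin{equation}\label{eq:errors}
|a_i-a|,\ |\kappa_i-\kappa|\le2^{-i}\quad(0\le i\le I),\qquad|a_I-a|,\ |\kappa_I-\kappa|\le\eta .
\end{equation}

Define the exact counterparts of the quantities in \textsc{Preprocess}:
\[
\theta_\sigma=\sum_{y\in S}\sigma_yw_yu(y),\qquad h_{\sigma,\beta}=\ip{\theta_\sigma}u-\beta a,\qquad H_g(\sigma,\beta)=2\mu[g(h_{\sigma,\beta})]-\|\theta_\sigma\|^2+\beta^2 .
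\]
Completing two squares gives, for every fractional cut $s$,
\begin{equation}\label{eq:squares}
2\mu[s\,h_{\sigma,\beta}]-\|\theta_\sigma\|^2+\beta^2=q(s)-\|\theta_\sigma-\mu[su]\|^2+(\beta-\mu[sa])^2 .
\end{equation}

\begin{lemma}[Main Lemma]\label{lem:main}
Fix $S$ with $\sum_{y\in S}w_y\le2$. With high probability over $Y_1,\dots,Y_I$, we have $|\widehat H_g(\sigma,\beta)-H_g(\sigma,\beta)|=O(\eta)$ for all seeds $\sigma$, all thresholds $\beta$, and both $g\in\{\abs,\lin\}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:structural} assuming Lemma~\ref{lem:main}}

Let $f$ be a fixed scalar- or vector-valued function with $\|f(x)\|\le1$. By independence, $\E\|S[f]-\mu[f]\|^2\le1/M$. Apply Fact~\ref{fact:talagrand} to the functions $\ip vf$ with $\|v\|\le1$. With high probability,
\begin{equation}\label{eq:single}
\|S[f]-\mu[f]\|\le\sqrt\eta ,
\end{equation}
and the same holds for $S'$. We condition on~\eqref{eq:single} for $f\in\{\one,u,s^*u\}$. The case $f=\one$ gives $\sum_yw_y\le2$, so we may also condition on the conclusion of Lemma~\ref{lem:main}.

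\paragraph{The Two Estimates.} By~\eqref{eq:squares} with $s=\one$,
\[
H_{\lin}(\sigma,\beta)=q(\one)-\|\theta_\sigma-\mu[u]\|^2+(\beta-\mu[a])^2 .
\]
The all-ones seed makes the first square at most $\eta$, and some threshold does the same for the second. So $V_{\lin}=q(\one)\pm O(\eta)$.

Next let $\sigma$ be the restriction of $s^*$ to $S$, so that $\theta_\sigma=S[s^*u]$. Since $|h_{\sigma,\beta}|\ge s^*h_{\sigma,\beta}$, equations~\eqref{eq:squares} and~\eqref{eq:single} give $H_{\abs}(\sigma,\beta)\ge q(s^*)-\eta$ for every $\beta$. Hence
\begin{equation}\label{eq:v-lower}
V_{\abs}\ge q(s^*)-O(\eta).
\end{equation}

\paragraph{The Threshold.} Let $G(\beta)=\beta-\mu[s_\beta a]$. Then $G(-1)\le0\le G(1)$. Between consecutive thresholds, $s_\beta$ changes by at most $\eta$ pointwise, so $G$ changes by at most $2\eta$. Thus some threshold has $|G(\beta)|\le2\eta$. The functions $s_\beta$ are independent of $S'$. By~\eqref{eq:errors}, \eqref{eq:single} and a union bound, with high probability $S'[s_\beta a_I]=\mu[s_\beta a]\pm O(\sqrt\eta)$ for all thresholds. Therefore $G(\beta^*)^2=O(\eta)$.

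\paragraph{The Cut.} Write $h$ and $h^I$ for the scores at $(\sigma^*,\beta^*)$. The definition of $s=s_{\beta^*}$ gives $sh^I\ge|h^I|-\eta$, and~\eqref{eq:errors} gives $|h^I-h|\le3\eta$. So $sh\ge|h|-7\eta$, and by~\eqref{eq:squares},
\[
q(s)\ge H_{\abs}(\sigma^*,\beta^*)-14\eta-G(\beta^*)^2\ge V_{\abs}-O(\eta).
\]
Combining this with~\eqref{eq:v-lower} and $q(s)\le q(s^*)$, both $q(s)$ and $V_{\abs}$ are within $O(\eta)$ of $q(s^*)$. The theorem follows from~\eqref{eq:cut-q}. \qed

\subsection{Proof of Lemma~\ref{lem:main}}

Fix a level $i$, and write $k=2^i$, $m=m_i$ and $Y=Y_i$. Let $f_{\sigma,\beta,g}=g(h^i_{\sigma,\beta})-g(h^{i-1}_{\sigma,\beta})$. We will show that with high probability
\begin{equation}\label{eq:level}
\max_{\sigma,\beta,g}\bigl|Y[f_{\sigma,\beta,g}]-\mu[f_{\sigma,\beta,g}]\bigr|=O(\eta/\Lambda).
\end{equation}
This suffices. There are $O(\Lambda)$ levels, and the expectations telescope to $\mu[g(h^I_{\sigma,\beta})]$. By~\eqref{eq:errors}, this is within $3\eta$ of $\mu[g(h_{\sigma,\beta})]$, and the double sum in $\widehat H_g$ is within $4\eta$ of $\|\theta_\sigma\|^2$.

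\paragraph{Grouping the Seeds.} We use Maurey's argument~\cite{P81}. The vector $\theta_\sigma$ is a convex combination of $0$ and the vectors $\pm2u(y)$, $y\in S$. The average of $k$ independent draws from this combination has expected squared distance at most $4/k$ from $\theta_\sigma$. There are at most $(2n+1)^k$ possible averages. So the seeds can be divided into $2^{O(k\Lambda)}$ cells, each with a vector $\bar\theta$ such that $\|\theta_\sigma-\bar\theta\|\le2/\sqrt k$ throughout the cell.

\paragraph{The Expected Error in a Cell.} Fix a cell, a threshold $\beta$, and $g$. Let $\bar h=\ip{\bar\theta}u-\beta a$. For $j\in\{i-1,i\}$,
\[
h^j_{\sigma,\beta}-\bar h=\ip{\theta_\sigma-\bar\theta}u+\sum_{y\in S}\sigma_yw_y\,(\kappa_j-\kappa)(\cdot,y)-\beta(a_j-a).
\]
Let $Y^\pm$ be the randomly signed sum from Fact~\ref{fact:contraction}. It is linear, so for every $\sigma$ in the cell,
\[
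\bigl|Y^\pm[h^j_{\sigma,\beta}-\bar h]\bigr|\le\frac2{\sqrt k}\bigl\|Y^\pm[u]\bigr\|+\sum_{y\in S}w_y\bigl|Y^\pm[(\kappa_j-\kappa)(\cdot,y)]\bigr|+\bigl|Y^\pm[a_j-a]\bigr| .
\]
The right side does not depend on $\sigma$. A second-moment bound gives $\E\|Y^\pm[f]\|\le\max_x\|f(x)\|/\sqrt m$ for any fixed $f$. By~\eqref{eq:errors}, the right side therefore has expectation at most $(2/\sqrt k+6/k)/\sqrt m$. Now write $f_{\sigma,\beta,g}$ as the difference of $g(h^i_{\sigma,\beta})-g(\bar h)$ and $g(h^{i-1}_{\sigma,\beta})-g(\bar h)$, and apply Fact~\ref{fact:contraction} to each. We get
\[
\E\max_{\sigma\text{ in the cell}}\bigl|Y[f_{\sigma,\beta,g}]-\mu[f_{\sigma,\beta,g}]\bigr|=O\bigl(1/\sqrt{km}\bigr).
\]

\paragraph{A Union Bound over Cells.} By~\eqref{eq:errors}, $|f_{\sigma,\beta,g}|\le|h^i_{\sigma,\beta}-h^{i-1}_{\sigma,\beta}|\le9/k$. Apply Fact~\ref{fact:talagrand} with $t=Ck\Lambda$, which allows a union bound over all cells, thresholds and $g$. With high probability the left side of~\eqref{eq:level} is
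\[
O\Bigl(\frac1{\sqrt{km}}+\frac1k\sqrt{\frac{k\Lambda}m}+\frac\Lambda m\Bigr).
\]
As $m=C\Lambda^3/(k\eta^2)$ and $k\le1/\eta$, this is $O(\eta/\Lambda)$. \qed

\section{Insertion-Only Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that the following holds for all sufficiently small $\eps$ and all $d\ge C\log(1/\eps)$, with $N=\Delta=\lceil\eps^{-C}\rceil$. Consider a one-pass insertion-only algorithm for sets of at most $N$ points in $[\Delta]^d$ under the Euclidean distance. Suppose that it has one of these guarantees on every input, with probability at least $2/3$:
\begin{itemize}
\item \emph{\textbf{Value}}: It outputs $V$ with $|V-\OPT|\le\eps\,\OPT$.
\item \emph{\textbf{Query}}: It gives oracle access to a cut of value at least $(1-\eps)\OPT$.
\end{itemize}
Then it uses at least $\min\{\sqrt d,1/\eps\}/(\eps^2\log^C(1/\eps))$ bits, even if its random bits are free.
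\end{theorem}

The notation of this section is independent of the earlier ones, and $o(1)$ refers to $\eps\to0$. Let
\[
L=\lceil\log_2(1/\eps)\rceil,\qquad k=\Bigl\lfloor\min\Bigl\{\frac{\sqrt d}2,\frac1{\eps L^{13}}\Bigr\}\Bigr\rfloor,
\]
and let $b$ be the largest odd integer with $2^{b/2}\le1/(\eps kL^{12})$. Then $1\le b\le2L\le k^2$. Set
\[
B=\lfloor k^2/b\rfloor,\qquad D=Bb\in[k^2/2,k^2],\qquad\gamma=2^{-b/2}L^{-4},\qquad\alpha=L^{-2}.
\]
We divide each $z\in\{\pm1\}^D$ into blocks $z^{(1)},\dots,z^{(B)}$ of length $b$. Let $Q$ be the set of \emph{indices} $q=(i,v)$ with $i\in[B]$, $v\in\{\pm1\}^b$ and $v_1=1$. These choices give
\begin{equation}\label{eq:params}
\alpha^2\gamma/k\ge\eps L^4\qquad\text{and}\qquad k|Q|=kB2^{b-1}=\Omega\bigl(k/(\eps^2L^{25})\bigr).
\end{equation}
Alice holds independent uniform strings $y_q\in\{\pm1\}^k$, one for each $q\in Q$. She inserts points that depend on these strings and sends the memory of the algorithm to Bob. We show that her message carries $\Omega(k)$ bits of information about each $y_q$.

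\subsection{Encoding the Strings}

\begin{lemma}\label{lem:encoding}
Alice can sample lists $Z_1,\dots,Z_k$, each of $n_0=\lceil L^2/\gamma^2\rceil$ vectors in $\{\pm1\}^D$, such that with probability $1-o(1)$ over her strings and her coins:
\begin{enumerate}
\item For all $q=(i,v)\in Q$ and $j\in[k]$, the average $\beta_{q,j}$ of $\sign\ip v{z^{(i)}}$ over $z\in Z_j$ satisfies $y_{q,j}\beta_{q,j}\ge\gamma/2$.
\item If $z$ and $z'$ are in different lists, then $|\ip z{z'}|\le Lk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b=2r+1$. The Fourier coefficients of the majority function on $\{\pm1\}^b$ vanish on even sets. For $|S|=2l+1$, Theorem~5.19 of~\cite{O14} gives the equality in
\[
|\widehat\Maj(S)|=\frac{\binom rl}{\binom{2r}{2l}}\cdot\frac{\binom{2r}r}{4^r}\ge\frac{2^{-r}}{r+1}\cdot\frac1{2r+1}\ge\frac{2^{-b/2}}{b^2}.
\]
The first inequality uses $2^{rH(l/r)}/(r+1)\le\binom rl\le2^{rH(l/r)}$, where $H$ is the binary entropy. Let $F$ be the odd function with $\widehat F(S)=1/\widehat\Maj(S)$ on odd sets. By Parseval's identity, $\E[F^2]\le2^{2b-1}b^4$.

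Fix a block $i$ and a list $j$. Extend $v\mapsto y_{(i,v),j}$ to an odd function $y$ on $\{\pm1\}^b$. With $\odot$ the coordinatewise product, define
\[
\rho_{ij}(z)=\gamma\E_v\bigl[y(v)F(v\odot z)\bigr]=\gamma2^{1-b}\sum_{v:\,v_1=1}y(v)F(v\odot z).
\]
This function is odd, and $\widehat{\rho_{ij}}(S)\,\widehat\Maj(S)=\gamma\widehat y(S)$ for all $S$. Hence
\begin{equation}\label{eq:bias}
\E_z\bigl[(1+\rho_{ij}(z))\,\Maj(v\odot z)\bigr]=\gamma\,y(v)\qquad\text{for all }v .
\end{equation}
For fixed $z$, the value $\rho_{ij}(z)$ is a combination of independent signs whose squared coefficients sum to $\gamma^22^{1-b}\E[F^2]\le16/L^4$. By Hoeffding's inequality, $|\rho_{ij}(z)|>1$ with probability $e^{-\Omega(L^4)}$. There are $2^{O(L)}$ triples $(i,j,z)$, so with probability $1-o(1)$ every $1+\rho_{ij}$ is a probability density. If some $\rho_{ij}$ exceeds $1$ in absolute value, we replace it by $0$.

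Alice draws the vectors of $Z_j$ independently, each with independent blocks of densities $1+\rho_{1j},\dots,1+\rho_{Bj}$. The first item follows from~\eqref{eq:bias}, Hoeffding's inequality and a union bound.

For the second item, negating $y$ negates $\rho_{ij}$, and the functions $\rho_{ij}$ are independent. So, averaged over Alice's strings, two vectors in different lists are independent and uniform. Their inner product exceeds $Lk$ in absolute value with probability at most $2e^{-L^2/2}$, and there are $2^{O(L)}$ pairs.
\end{proof}

\subsection{The Instance}

We first describe a weighted instance, in which the distance between two points is multiplied by both of their masses. A \emph{site} is a unit vector $x\in\R^D\oplus\R^{2k}\oplus\R^{2k}$ with a mass $\nu$. It contributes two \emph{atoms}, at $x$ and at $-x$, each of mass $\nu$. For $\tau\in[-1,1]$, let
\[
K_-(\tau)=\frac{\sqrt{2+2\tau}-\sqrt{2-2\tau}}2,\qquad K_+(\tau)=\sqrt2-\frac{\sqrt{2+2\tau}+\sqrt{2-2\tau}}2 .
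\]
The function $K_-(\tau)=2\tau/(\sqrt{2+2\tau}+\sqrt{2-2\tau})$ is an odd increasing bijection of $[-1,1]$. The function $K_+$ is even and convex, with $K_+(0)=0$ and $K_+(1)=\sqrt2-1$. Thus
\begin{equation}\label{eq:kernels}
|\tau|/\sqrt2\le|K_-(\tau)|\le|\tau|,\qquad0\le K_+(\tau)\le(\sqrt2-1)|\tau| .
\end{equation}

Bob chooses an index $q=(i,v)$ and a symmetric $2k\times2k$ matrix $J$ with zero diagonal and absolute row sums at most $1/4$. He finds unit vectors $f_1,\dots,f_{2k}\in\R^{2k}$ with $\ip{f_j}{f_{j'}}=2K_-^{-1}(J_{jj'})$ for $j\ne j'$. These exist because, by~\eqref{eq:kernels}, the required Gram matrix is diagonally dominant. There are three kinds of sites:
\begin{itemize}
\item \textbf{Data} (Alice): for $j\in[k]$ and $z\in Z_j$, the site $(z/\sqrt D,\,e_j,\,0)/\sqrt2$, of mass $\alpha/(kn_0)$.
\item \textbf{Anchors} (Bob): for $j\in[2k]$, the site $(0,\,e_j,\,f_j)/\sqrt2$, of mass $\alpha/k$.
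\item \textbf{Pole} (Bob): the site equal to $v/\sqrt b$ on block $i$ of $\R^D$ and zero elsewhere, of mass $1$.
\end{itemize}
Let $\OPT_J$ be the max-cut value of this instance. Given a cut $s$ of the atoms, a site $x$ has state
\[
\sigma_x=\frac{s(x)-s(-x)}2,\qquad\zeta_x=\frac{s(x)+s(-x)}2 .
\]
One of these is $\pm1$ and the other is $0$. The site is \emph{split} if $\zeta_x=0$. We write $\sigma_0$ for the pole and $\sigma_j$ for anchor $j$.

\begin{lemma}\label{lem:instance}
Suppose the conclusions of Lemma~\ref{lem:encoding} hold, and let
\[
\Psi_J=\max_{\sigma\in\{\pm1\}^{2k}}\Bigl((\sqrt3-1)\sum_{j=1}^k\beta_{q,j}\sigma_j+\sigma^\top J\sigma\Bigr).
\]
\begin{enumerate}
\item $\OPT_J-\OPT_0=(\alpha/k)^2(\Psi_J-\Psi_0)+c_J$, where Bob can compute $c_J$.
\item Let $J=0$ and $\delta\le1/2$. Any cut of value at least $\OPT_0-\delta$ has $\sigma_0\sigma_j=y_{q,j}$ for all but $3\delta k^2/(\alpha^2\gamma)$ of the $j\in[k]$.
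\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_J$ be the total weighted distance over ordered pairs of atoms. Expanding the four pairs of atoms for each ordered pair of sites gives
\begin{equation}\label{eq:phi}
\cut(s)=\frac{T_J}4+\Phi-\sqrt2\Bigl(\sum_x\nu_x\zeta_x\Bigr)^2,
\end{equation}
where
\[
\Phi=\sum_{x,x'}\nu_x\nu_{x'}\bigl(K_-(\ip x{x'})\,\sigma_x\sigma_{x'}+K_+(\ip x{x'})\,\zeta_x\zeta_{x'}\bigr).
\]
Splitting a site $x$ raises its diagonal term by $(2-\sqrt2)\nu_x^2$. By~\eqref{eq:kernels}, any change of its state alters its terms with another site $x'$ by at most $4\nu_x\nu_{x'}|\ip x{x'}|$ in total. Starting from any cut, we make three kinds of moves, none of which decreases $\Phi$.

\emph{The pole.} The other sites have total mass $3\alpha$. If the pole is not split, splitting it gains at least $2-\sqrt2-12\alpha>1/2$. Negating the whole cut if necessary, we get $\sigma_0=1$.

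\emph{The data.} Let $x$ be the site of $z\in Z_j$. As $b$ is odd, its inner product with the pole has absolute value at least $1/\sqrt{2bD}\ge1/(2k\sqrt L)$. Changing any other state to $\sigma_x=\sign\ip v{z^{(i)}}$ therefore gains at least $2\nu_x/(3k\sqrt L)$ from the pole. The site $x$ is orthogonal to all anchors except anchor $j$, and its inner products with data from other lists are at most $L/k$ in absolute value. So the loss from all other sites is at most
\[
4\nu_x\Bigl(\frac\alpha k+\frac\alpha k+\frac{\alpha L}k\Bigr)\le\frac{8\nu_x}{kL},
\]
which is smaller than the gain. We make this change at every data site.

\emph{The anchors.} If an anchor is not split, split it with the sign that makes its new off-diagonal $K_-$ terms sum to a nonnegative number. It loses $K_+$ terms only with other anchors, and its absolute inner products with them sum to at most $\sqrt2/4$. The loss is at most $2(\sqrt2-1)(\sqrt2/4)(\alpha/k)^2$, which is less than the diagonal gain.

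So $\Phi$ is maximized with all sites split, where the last term of~\eqref{eq:phi} vanishes. Hence $\OPT_J=T_J/4+\max\Phi$. After the three moves, only the signs of the anchors are free. Anchor $j$ is orthogonal to the pole, and for $j\le k$ it has inner product $1/2$ with the data of list $j$. Since $2K_-(1/2)=\sqrt3-1$, we get $\max\Phi=\Phi_*+(\alpha/k)^2\Psi_J$, where $\Phi_*$ does not depend on $J$. This proves the first item with $c_J=(T_J-T_0)/4$, which involves only distances between anchors.

For the second item, \eqref{eq:phi} shows that the given cut has $\Phi\ge\max\Phi-\delta$. So the pole is split, and we may assume $\sigma_0=1$. Make the moves at the data sites. The anchors are orthogonal to one another, so each $j\in[k]$ with $\sigma_j\ne y_{q,j}$ can now be corrected with a gain of at least $(\alpha/k)^2(\sqrt3-1)\gamma/2\ge\alpha^2\gamma/(3k^2)$. These gains sum to at most $\delta$.
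\end{proof}

\subsection{Random Parity Checks}

Let $t=4\lceil\log_2k\rceil$ and $m=\lfloor k/t\rfloor$. Let $A$ be an $m\times t$ array of independent uniform elements of $[k]$. For $y\in\{\pm1\}^k$, define $A(y)\in\{\pm1\}^m$ by $A(y)_l=\prod_{r=1}^ty_{A_{lr}}$. The next lemma is a hidden hypermatching bound in the style of~\cite{GKKRW07,VY11}. We prove it directly because we need growing $t$ and a hypothesis on mutual information.

\begin{lemma}\label{lem:parity}
Let $y$ be uniform in $\{\pm1\}^k$, and let $\Pi$ be a random variable with $\mathrm I(y;\Pi)\le k/200$. Let $A$ be independent of $(y,\Pi)$, and let $w\in\{\pm1\}^m$ be uniform and independent of everything else. Then $(\Pi,A,A(y))$ and $(\Pi,A,w)$ are within total variation distance $1/20+o(1)$.
\end{lemma}

\begin{proof}
Given $\Pi$, call a string \emph{heavy} if its conditional probability exceeds $2^{-0.9k}$. There are at most $2^{0.9k}$ heavy strings. If $y$ is heavy with overall probability $\lambda$, then $\mathrm H(y\mid\Pi)\le1+k-0.1\lambda k$. So $\lambda\le1/20+o(1)$, and heavy strings contribute at most this much to the distance.

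Fix $\Pi$, and let $P$ be the conditional law of $y$ restricted to strings that are not heavy, without renormalizing. Let $\delta_A$ be the $\ell_1$ distance between the image of $P$ under $A$ and the uniform measure of the same mass. By Cauchy--Schwarz and Parseval,
\[
\E_A[\delta_A^2]\le\E_A\sum_{\emptyset\ne S\subseteq[m]}\Bigl(\sum_yP(y)\prod_{l\in S}A(y)_l\Bigr)^2=\sum_{y,y'}P(y)P(y')\Bigl(\bigl(1+(\ip y{y'}/k)^t\bigr)^m-1\Bigr).
\]
Pairs with $|\ip y{y'}|\le k/2$ contribute at most $(1+2^{-t})^m-1=o(1)$. By Hoeffding's inequality, the other pairs have mass at most $2^{0.1k}\cdot2e^{-k/8}=2^{-\Omega(k)}$. Their summands are weighted by at most $2^m=2^{o(k)}$, so they also contribute $o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{From Atoms to Grid Points.} All masses are integer multiples of $\nu=\alpha/(kn_0)$. Replace each atom by the corresponding number of copies, giving $n=\poly(1/\eps)$ points, with Alice's first. Map each coordinate $\xi$ to the integer nearest to $\Delta(\xi+2)/4$. To make the points distinct, add a coordinate holding the position of the point in the stream. This uses $D+4k+1\le d$ coordinates, and we set the rest to $1$.

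Measure distances in units of $\Delta/4$ and multiply cut values by $\nu^2$. For large $C$, each distance has changed by $O((n+k)/\Delta)\le\eps$. The total mass is $O(1)$, so all cut values are $O(1)$ and have changed by $O(\eps)$. A cut of the unperturbed copies gives a random cut of the atoms with the same expected value: independently pick one copy of each atom and use its side. In particular, the optimum on the grid is $\OPT_J\pm O(\eps)$.

Let $\Pi$ consist of the memory after Alice's insertions, together with the random bits of the algorithm. We claim that $\mathrm I(y_q;\Pi)\ge k/200$ for every $q\in Q$.

\paragraph{Algorithms with an Oracle.} Bob takes $J=0$, inserts his points, and queries one random copy of each of his atoms. Suppose that the algorithm and Lemma~\ref{lem:encoding} both succeed. By Markov's inequality, with probability $0.9$ his answers are part of a cut of the atoms with value $\OPT_0-O(\eps)$. By Lemma~\ref{lem:instance} and~\eqref{eq:params}, he then learns all but $O(k/L^4)\le k/10$ bits of $y_q$. This happens with overall probability at least $1/2$. A Hamming ball of radius $k/10$ has at most $2^{k/2}$ strings, so $\mathrm H(y_q\mid\Pi)\le1+3k/4$, and the claim follows.

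\paragraph{Algorithms for the Value.} Taking the median of $O(1)$ copies, we may assume the algorithm fails with probability at most $0.01$. Give Bob $(A,w)$, where $w$ is either $A(y_q)$ or uniform. We show that he can tell which. With probability at least $1-k/t!=1-o(1)$, no element of $[k]$ occurs more than $t$ times in $A$, and we assume this.

Bob gives each row $l$ of $A$ its own set $E_l\subseteq\{k+1,\dots,2k\}$ of auxiliary anchors, disjoint from the others. Its size is $t$ if $w_l=1$ and $t-1$ if $w_l=-1$. Let
\[
F_l(\sigma)=\sum_{r=1}^t\sigma_{A_{lr}}+2\sum_{j\in E_l}\sigma_j .
\]
As $4$ divides $t$, the first sum is $0$ or $2$ modulo $4$ according to whether $\prod_r\sigma_{A_{lr}}$ is $1$ or $-1$. The second term is $0$ or $2$ modulo $4$ according to whether $w_l$ is $1$ or $-1$, and it takes every such value in $[-t,t]$. So the minimum of $F_l^2$ over the auxiliary signs is $0$ if the check $\prod_r\sigma_{A_{lr}}=w_l$ holds, and is $4$ otherwise.

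Let $J$ be the off-diagonal part of the matrix of the quadratic form $-\gamma\sum_lF_l^2$. Its absolute row sums are at most $3t^2\gamma\le1/4$, because $t=O(L)$. On $\{\pm1\}^{2k}$ we have $\sigma^\top J\sigma=c'-\gamma\sum_lF_l(\sigma)^2$ for a number $c'$ known to Bob. The maximum $\Psi_0$ is attained at $\sigma_j=y_{q,j}$. Therefore
\[
\Gamma:=\Psi_0+c'-\Psi_J=\min_{\sigma\in\{\pm1\}^k}\Bigl(2(\sqrt3-1)\sum_{j:\,\sigma_j\ne y_{q,j}}|\beta_{q,j}|\ +\ 4\gamma\,\bigl|\{l:A(\sigma)_l\ne w_l\}\bigr|\Bigr).
\]
If $w=A(y_q)$, then $\Gamma=0$. If $w$ is uniform, then with probability $1-o(1)$ the string $y_q$ violates at least $m/4$ checks. Flipping one sign costs at least $(\sqrt3-1)\gamma$ and repairs at most $t$ checks. So in this case $\Gamma\ge\gamma m/(6t)$, and by~\eqref{eq:params},
\[
(\alpha/k)^2\,\Gamma=\Omega\bigl(\alpha^2\gamma/(kt^2)\bigr)=\Omega(\eps L^2).
\]
Bob continues the stream twice from Alice's message, once with $J$ and once with $0$. By Lemma~\ref{lem:instance}, he learns $(\alpha/k)^2\Gamma$ to within $O(\eps)$ with probability $0.98-o(1)$. He thus identifies each case with probability $0.98-o(1)$, and Lemma~\ref{lem:parity} gives the claim.

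\paragraph{Summing the Information.} The strings $y_q$ are independent of one another and of the random bits of the algorithm. So the number of bits of memory is at least
\[
\mathrm I\bigl((y_q)_{q\in Q};\Pi\bigr)\ge\sum_{q\in Q}\mathrm I(y_q;\Pi)\ge k|Q|/200 .
\]
The theorem follows from~\eqref{eq:params} and the definition of $k$. \qed

\appendix

\section{Probabilistic and Algorithmic Preliminaries}

\subsection{For Analyzing the Samples}

Let $Y$ be an $m$-sample. Points with $\pi(x)=1$ cause no error, so
\[
Y[f]-\mu[f]=\frac1m\sum_{x:\,\pi(x)<1}\bigl(\one\{x\in Y\}-\pi(x)\bigr)f(x).
\]
If $|f|\le b$, this is a sum of independent centered terms, each bounded by $b/m$, with total variance at most $b^2/m$. The next two facts are standard results applied to this sum.

\begin{fact}[Talagrand's inequality; see~\cite{M00}]\label{fact:talagrand}
Let $\mathcal F$ be a family of functions $X\to[-b,b]$, and let $Z=\sup_{f\in\mathcal F}|Y[f]-\mu[f]|$. For every $t>0$, with probability at least $1-e^{-t}$,
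\[
Z\le2\E[Z]+O\bigl(b\sqrt{t/m}+bt/m\bigr).
\]
\end{fact}

\begin{fact}[Symmetrization and contraction; Lemma~6.3 and Theorem~4.12 of~\cite{LT91}]\label{fact:contraction}
Let $Y^\pm[f]=\frac1m\sum_{x\in Y:\,\pi(x)<1}\xi_xf(x)$, where the $\xi_x$ are independent uniform signs. For a $1$-Lipschitz $g\colon\R\to\R$, a function $\bar h\colon X\to\R$, and a finite family $\mathcal H$ of functions $X\to\R$,
\[
\E\max_{h\in\mathcal H}\bigl|Y[g(h)-g(\bar h)]-\mu[g(h)-g(\bar h)]\bigr|\le4\E\max_{h\in\mathcal H}\bigl|Y^\pm[h-\bar h]\bigr| .
\]
\end{fact}

\subsection{For Building the Sketch}

\begin{fact}[Stable sketches~\cite{I06}]\label{fact:stable}
Fix $p\in[1,2]$ and $x\in\R^d$. For a stable vector $g$, the inner product $\ip gx$ is distributed as $\|x\|_p\,g_1$. The variable $g_1$ has a continuous positive density, and $\Pr[|g_1|>t]=O(1/t)$. The median of $O(\Lambda/\delta^2)$ independent copies of $|\ip gx|$, divided by the median of $|g_1|$, is $(1\pm\delta)\|x\|_p$ with high probability.
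\end{fact}

\begin{fact}[Nisan's generator~\cite{N92}]\label{fact:nisan}
Consider a read-once branching program with $b$ bits of state which reads $K\le2^b$ blocks of $O(b)$ random bits. The blocks can be generated from a seed of $O(b\log K)$ bits, while changing the law of the final state by at most $2^{-b}$ in total variation. Any block can be computed from the seed in $O(b)$ additional space.
\end{fact}

\begin{thebibliography}{GKKRW07}
\small
\bibitem[AKO11]{AKO11} A.~Andoni, R.~Krauthgamer, and K.~Onak. Streaming algorithms via precision sampling. In \emph{FOCS}, 2011.
\bibitem[BK26]{BK26} I.~Bender and R.~Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205, 2026.
\bibitem[BW26]{BW26} X.~Bei and W.~Wu. The optimizer's windfall: Bounding hindsight gain under random restrictions. arXiv:2611.03468, 2026.
\bibitem[CEZ16]{CEZ16} A.~Cevallos, F.~Eisenbrand, and R.~Zenklusen. Max-sum diversity via convex programming. In \emph{SoCG}, 2016.
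\bibitem[CJK23]{CJK23} X.~Chen, S.~H.-C. Jiang, and R.~Krauthgamer. Streaming Euclidean Max-Cut: Dimension vs data reduction. In \emph{STOC}, 2023.
\bibitem[FK01]{FK01} W.~Fernandez de la Vega and C.~Kenyon. A randomized approximation scheme for metric MAX-CUT. \emph{J. Comput. Syst. Sci.}, 63(4), 2001.
\bibitem[FS05]{FS05} G.~Frahling and C.~Sohler. Coresets in dynamic geometric data streams. In \emph{STOC}, 2005.
\bibitem[G08]{G08} M.~B. Giles. Multilevel Monte Carlo path simulation. \emph{Operations Research}, 56(3), 2008.
\bibitem[GKKRW07]{GKKRW07} D.~Gavinsky, J.~Kempe, I.~Kerenidis, R.~Raz, and R.~de~Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. In \emph{STOC}, 2007.
\bibitem[H01]{H01} S.~Heinrich. Multilevel Monte Carlo methods. In \emph{Large-Scale Scientific Computing}, 2001.
\bibitem[I04]{I04} P.~Indyk. Algorithms for dynamic geometric problems over data streams. In \emph{STOC}, 2004.
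\bibitem[I06]{I06} P.~Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{J. ACM}, 53(3), 2006.
\bibitem[JPW25]{JPW25} S.~H.-C. Jiang, P.~Peng, and H.~Wang. Streaming Max-Cut in general metrics. arXiv:2510.04435, 2025.
\bibitem[LNSW26]{LNSW26} Y.~P. Liu, H.-A. Nguyen, N.~G. Singer, and D.~P. Woodruff. Streaming complexity separations for dense and sparse graphs. arXiv:2605.09814, 2026.
\bibitem[LT91]{LT91} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem[LWW21]{LWW21} Y.~Li, R.~Wang, and D.~P. Woodruff. Tight bounds for the subspace sketch problem with applications. \emph{SIAM J. Comput.}, 50(4), 2021.
\bibitem[M00]{M00} P.~Massart. About the constants in Talagrand's concentration inequalities for empirical processes. \emph{Ann. Probab.}, 28(2), 2000.
\bibitem[MS08]{MS08} C.~Mathieu and W.~Schudy. Yet another algorithm for dense max cut: Go greedy. In \emph{SODA}, 2008.
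\bibitem[MW25]{MW25} N.~Menand and E.~Waingarten. Streaming and massively parallel algorithms for Euclidean max-cut. arXiv:2503.14362, 2025.
\bibitem[N92]{N92} N.~Nisan. Pseudorandom generators for space-bounded computation. \emph{Combinatorica}, 12(4), 1992.
\bibitem[O14]{O14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[P81]{P81} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--1981.
\bibitem[PSW26]{PSW26} A.~Padaki, K.~Singal, and E.~Waingarten. A near-optimal space lower bound for Euclidean diameter estimation in dynamic streams. arXiv:2609.19089, 2026.
\bibitem[S38]{S38} I.~J. Schoenberg. Metric spaces and positive definite functions. \emph{Trans. Amer. Math. Soc.}, 44(3), 1938.
\bibitem[VY11]{VY11} E.~Verbin and W.~Yu. The streaming complexity of cycle counting, sorting by reversals, and other problems. In \emph{SODA}, 2011.
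\end{thebibliography}

\end{document}
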